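\documentclass[10pt,oneside,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=blue}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

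\title[The Schr\"odinger equation with fluctuating nonlinearity]{A short proof of well-posedness for the Schr\"odinger equation with fluctuating nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sauerbrey and van Winden recently proved that the equation
\[
\d u\,=\, i\bigl[\Delta u+\lambda|u|^{p-1}u\bigr]\,\d t\,+\,i|u|^{(q-1)/2}u\circ \d W
\]
is locally well-posed in $H^1(\R^d;\C)$ for all energy-subcritical $p$ and $q$. For real noise they obtained global solutions if $q=1$ and $\lambda\le 0$, or if $p$ and $q$ are mass-subcritical. We give a shorter proof under the same hypotheses. The coefficients are locally Lipschitz on a single space $L^2\cap L^\rho$, and one linear estimate on stochastic intervals yields existence, uniqueness and both blow-up criteria. In particular, the mass-subcritical case reduces to an application of Fatou's lemma at the blow-up time. The mass and energy identities are proved in full.
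\end{abstract}

\maketitle

\section{Introduction}

This article is about the Cauchy problem on $\R^d$ for the Stratonovich equation
\begin{equation}\label{SNLS}\tag{SNLS}
\d u\,=\, i\bigl[\Delta u+\lambda|u|^{p-1}u\bigr]\,\d t\,+\,i|u|^{(q-1)/2}u\circ \d W,\qquad u(0)=u_0,
\end{equation}
where $\lambda\in\R$, $p,q\ge 1$, and $W$ is a spatially correlated Wiener process. Its well-posedness in the energy space $H^1_x$ for all subcritical exponents is due to Sauerbrey and van Winden \cite{SvW}. Our purpose is to give a simpler proof of their theorem.

\subsection{State of the art}
An exponent is called mass-subcritical if it is less than $1+4/d$, and energy-subcritical if it is less than $1+4/(d-2)_+$, where $1/0=\infty$. Without noise, local well-posedness in $H^1_x$ for energy-subcritical $p$ has a well-known proof by Kato \cite{Kato87}. For linear noise, $q=1$, de Bouard and Debussche developed the theory in $L^2_x$ \cite{dBD99} and in $H^1_x$ \cite{dBD03}, with restrictions on $p$ in higher dimensions. Barbu, R\"ockner and Zhang \cite{BRZ} reached all energy-subcritical $p$ for smooth and decaying noise by transforming the equation into a random PDE.

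Nonlinear noise on $\R^d$ was treated by Hornung, using the stochastic Strichartz estimates of Brze\'zniak and Millet \cite{BM}. His global result in $L^2_x$ \cite{Hornung} needs an extra relation between $p$ and $q$, and his local result in $H^1_x$ \cite{HornungThesis} covers part of the subcritical range. Both restrictions were removed in \cite{SvW}. We know of no other proof of the resulting theorem.

\subsection{Statement of the main result and discussion}
Let $(\Omega,\mathfrak A,\P)$ be a complete probability space, $(\cF_t)_{t\ge0}$ a filtration satisfying the usual conditions, and $(\beta_k)_{k\in\N}$ independent $\cF$-Brownian motions. The noise is $W=\sum_k\phi_k\beta_k$, where $\phi=(\phi_k)_{k\in\N}$ satisfies
\begin{equation}\label{eq:noise}
\phi\in L^\infty(\R^d;\ell^2(\C)),\qquad \nabla\phi\in L^\nu(\R^d;\ell^2(\C^d)),\qquad
\begin{cases}\nu\in[\max\{2,d\},\infty], & d\neq 2,\\ \nu\in(2,\infty], & d=2.\end{cases}
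\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{SvW}}]\label{thm:main}
Assume \eqref{eq:noise}, let $u_0$ be an $\cF_0$-measurable random variable in $H^1_x$, and let $p,q\in[1,1+4/(d-2)_+)$. Then \eqref{SNLS} has a maximal, unique local solution $(u,\tau)$ in $H^1_x$, and $\tau>0$ almost surely. If all $\phi_k$ are real-valued, then $\tau=\infty$ almost surely in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item\label{case:a} $q=1$ and $\lambda\le0$;
\item\label{case:b} $p,q<1+4/d$.
\end{enumerate}
\end{theorem}

The notion of solution is given in Definition \ref{def:sol}. We also recover the results for general coefficients, \cite[Theorem 3.8 and Proposition 4.1]{SvW}. Two small improvements come at no cost:
\begin{enumerate}[label=(\roman*)]
\item Uniqueness holds among all solutions with continuous paths in $H^1_x$, with no auxiliary Strichartz norm. In the deterministic theory this is called unconditional uniqueness \cite{Kato95}.
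\item The first blow-up criterion holds for a space-time integral rather than a supremum in time, see \eqref{eq:crit1}. For parabolic SPDEs, criteria of this Serrin type appear in \cite{AV}.
\end{enumerate}
Apart from textbook facts on Sobolev spaces and It\^o calculus, the only results we quote are the linear Strichartz estimates in Theorem \ref{thm:Str}. No result of \cite{SvW} is used.

\subsection{Strategy of the proof}
Let $2\sigma+1$ be the larger of $p$ and $q$, and put $\rho=2\sigma+2$ and $V=L^2_x\cap L^\rho_x$. By H\"older's inequality, multiplication by $1+|u|^\sigma$ maps $V$ to $L^2_x$, and $L^2_x$ to the dual of $V$. Up to a Sobolev embedding, this is the only nonlinear estimate that we need. Together with the Strichartz estimates it gives Lemma \ref{lem:abs}: on a stochastic interval where a suitable time integral of $1+\norm{u}_{L^\rho_x}^\sigma$ is small, the nonlinear terms can be absorbed. Local well-posedness then follows as for an SDE with locally Lipschitz coefficients.

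The main saving is in the global theory. In \cite[Section 4]{SvW}, case \ref{case:b} rests on two a priori estimates, each iterated in time. The first is a tail bound for a Strichartz norm. It is obtained by cutting the path into pieces of equal norm, following \cite{GWvW}, and summing higher moments of the stochastic convolutions over the pieces. The second propagates $H^1_x$-regularity.

We need neither estimate, because we look only at times close to $\tau$. Starting from stopping times $\tau_n\uparrow\tau$, we follow the solution for as long as Lemma \ref{lem:abs} applies. At the level of $H^1_x$, the lemma shows that this interval ends before $\tau$. In the mass-subcritical case this forces the Strichartz norm on the interval to diverge as $n\to\infty$. At the level of $L^2_x$, the same lemma bounds the second moment of that norm by the mass. Fatou's lemma then excludes blow-up.

Several ingredients are borrowed. Contracting in a norm without derivatives, while only bounding the derivatives, is Kato's idea \cite{Kato87}, and sum and intersection spaces are standard in that setting. From \cite{SvW} we take the radial truncation at each fixed time, the class of coefficients, and the change of measure for the initial value. Since we truncate in $V$, we do not have to split the nonlinearities into Lipschitz and superlinear parts as is done there. The conservation laws, for which \cite{SvW} refers to the literature, are proved here by the usual regularization, cf.\ \cite{dBD03}. As in \cite{Ozawa}, Strichartz regularity is what justifies the cancellation in the energy identity.

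\subsection{Organization of the manuscript}
Section \ref{sec:not} fixes notation. The maximal solution is constructed in Section \ref{sec:local}, and the blow-up criteria are derived in Section \ref{sec:apriori}. Section \ref{sec:cons} treats mass and energy and completes the proof of Theorem \ref{thm:main}.

\section{Notation}\label{sec:not}
The spaces $L^m_x$, $W^{j,m}_x$ and $H^j_x$ consist of complex-valued functions or distributions on $\R^d$. We regard them as real spaces, paired by $\langle v,w\rangle=\operatorname{Re}\int\bar vw\,\d x$, and derivatives of maps on $\C$ are real derivatives. The conjugate exponent of $m$ is $m'$, and $L^2_\Omega(X)=L^2(\Omega;X)$. For a progressively measurable process $B=(B_k)_{k\in\N}$ with values in $\ell^2(H^j_x)$ we write $B\,\d\beta=\sum_kB_k\,\d\beta_k$.

The group $S(t)=e^{it\Delta}$ is unitary on each $H^j_x$. Stochastic convolutions are understood as $S(t)\int S(-t')B(t')\,\d\beta(t')$, so they can be stopped and restarted at stopping times. A pair $(\tilde r,\tilde\rho)\in[2,\infty]\times[2,\infty)$ is \emph{admissible} if $2/\tilde r+d/\tilde\rho=d/2$. Statements about paths hold almost surely, $\inf\emptyset=\infty$, and $\lesssim$ hides deterministic constants.

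\section{Local well-posedness}\label{sec:local}
We work with It\^o equations of the form
\begin{equation}\label{eq:gen}
\d u=[i\Delta u+F(u)]\,\d t+G(u)\,\d\beta,\qquad u(0)=u_0,
\end{equation}
where $F(u)=\sum_{l=1}^L\Psi_lf_l(u)$ and $G(u)=(\phi_kg(u))_{k\in\N}$. The following hypothesis is in force from now on. It is equivalent to \cite[Assumption 3.1]{SvW}, whose growth exponent is our $2\sigma+1$.

\begin{assumption}[Subcritical coefficients]\label{ass}
The initial value $u_0$ is $\cF_0$-measurable in $H^1_x$, the sequence $\phi$ satisfies \eqref{eq:noise}, and $\Psi_l\in L^\infty_x$ with $|\nabla\Psi_l|\in L^\nu_x$. The functions $f_l,g\in C^1(\C;\C)$ vanish at $0$, and for some $\sigma\in(0,2/(d-2)_+)$ they satisfy
\[
|f_l'(z)|\lesssim(1+|z|^\sigma)^2,\qquad |g'(z)|\lesssim 1+|z|^\sigma,\qquad z\in\C.
\]
\end{assumption}

As usual, \eqref{SNLS} is understood through its It\^o form. Adding the correction $\frac12\sum_kG_k'(u)G_k(u)$ to the drift, we see that this is \eqref{eq:gen} with
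\begin{equation}\label{eq:ito}
\begin{gathered}
F(u)=i\lambda|u|^{p-1}u+\Psi|u|^{q-1}u,\qquad G_k(u)=i\phi_k|u|^{(q-1)/2}u,\\
\Psi=\tfrac{q-1}{8}\textstyle\sum_k|\phi_k|^2-\tfrac{q+3}{8}\sum_k\phi_k^2.
\end{gathered}
\end{equation}
We have $|\Psi|\lesssim|\phi|_{\ell^2}^2$ and $|\nabla\Psi|\lesssim|\phi|_{\ell^2}|\nabla\phi|_{\ell^2}$. So in the setting of Theorem \ref{thm:main}, Assumption \ref{ass} holds with
\begin{equation}\label{eq:sigma}
\sigma=\tfrac12(\max\{p,q\}-1)\quad\text{if }\max\{p,q\}>1,\qquad\qquad\sigma=1/d\quad\text{if }p=q=1.
\end{equation}

Define three exponents by
\[
\rho=2\sigma+2,\qquad \frac2r=\frac{d\sigma}{\rho},\qquad\frac1s=\frac12-\frac1r.
\]
The bound on $\sigma$ says exactly that $r>2$. Thus $r,s\in(2,\infty)$, and $(r,\rho)$ is admissible. We set
\[
V=L^2_x\cap L^\rho_x,\qquad Z=L^2_x+L^{\rho'}_x.
\]
These spaces are dual to each other, their norms are monotone in the modulus of the function, and Sobolev's embedding gives $H^1_x\hookrightarrow V$ and $Z\hookrightarrow H^{-1}_x$. Let $V_0=V$, and let $V_1$ be the space of functions that lie in $V$ together with their first derivatives. Define $Z_0$ and $Z_1$ in the same way. For a stochastic interval $I=[a,b)$ and $j\in\{0,1\}$ we put
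\[
\norm{w}_{X_j(I)}=\E^{1/2}\bigl[\norm{w}_{L^r(I;V_j)}^2\bigr],\qquad
\norm{w}_{Y_j(I)}=\E^{1/2}\Bigl[\sup_{t\in I}\norm{w(t)}_{H^j_x}^2\Bigr]+\norm{w}_{X_j(I)}.
\]

\begin{definition}[Local solutions]\label{def:sol}
A \emph{local solution} of \eqref{eq:gen} consists of a stopping time $\tau$ and a progressively measurable process $u$ with paths in $C([0,\tau);H^1_x)$ such that
\begin{equation}\label{eq:mild}
u(t)=S(t)u_0+\int_0^tS(t-t')F(u(t'))\,\d t'+\int_0^tS(t-t')G(u(t'))\,\d\beta(t'),\qquad t<\tau.
\end{equation}
It is \emph{maximal and unique} if every local solution $(v,\tau')$ satisfies $\tau'\le\tau$ and $v=u$ on $[0,\tau')$.
\end{definition}

By Lemma \ref{lem:non} below, the two integrals exist in $H^{-1}_x$ and $L^2_x$, respectively. The definition in \cite{SvW} also asks for $u\in L^r_{\rm loc}([0,\tau);W^{1,\rho}_x)$. Our solution has this property, so it is maximal and unique in that sense as well.

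\begin{theorem}[Local well-posedness]\label{thm:local}
Equation \eqref{eq:gen} has a maximal, unique local solution $(u,\tau)$. It satisfies $\tau>0$ and $u\in L^{\tilde r}_{\rm loc}([0,\tau);W^{1,\tilde\rho}_x)$ for all admissible $(\tilde r,\tilde\rho)$. If $u_0\in L^2_\Omega(H^1_x)$, then there are stopping times $\tau_n\le n$ with $\tau_n<\tau$ and $\tau_n\uparrow\tau$ such that
\begin{equation}\label{eq:taun}
\norm{u}_V\le n\ \text{ on }[0,\tau_n),\qquad\norm{u(\tau_n)}_V\ge n\ \text{ on }\{\tau_n<n\},
\end{equation}
and such that $u(\tau_n)\in L^2_\Omega(H^1_x)$ and $\norm{u}_{X_1([0,\tau_n))}<\infty$.
\end{theorem}

Replace $\P$ by the equivalent probability measure with density proportional to $\exp(-\norm{u_0}_{H^1_x})$. The density is $\cF_0$-measurable, so the $\beta_k$ remain independent Brownian motions, and stochastic integrals and null sets do not change. For all almost sure assertions we may therefore assume that $\norm{u_0}_{H^1_x}$ has moments of every order. We do so from now on. The moment bounds in Theorem \ref{thm:local} will use only the second moment.

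\subsection{Estimates on the nonlinearities}
The condition on $\nu$ in \eqref{eq:noise} gives $H^1_x\hookrightarrow L^{2\nu/(\nu-2)}_x$, and hence
\begin{equation}\label{eq:mult}
\norm{hw}_{L^2_x}\lesssim\norm{h}_{L^\nu_x}\norm{w}_{H^1_x}.
\end{equation}

\begin{lemma}[Local Lipschitz and growth bounds]\label{lem:non}
There is $C_0\ge1$ such that $K(R)=C_0(1+R^\sigma)$ has the following property. If $u,v\in V$ have $L^\rho_x$-norm at most $R$, then
\begin{equation}\label{eq:lip}
\norm{F(u)-F(v)}_Z\le K(R)^2\norm{u-v}_V,\qquad\norm{G(u)-G(v)}_{\ell^2(L^2_x)}\le K(R)\norm{u-v}_V.
\end{equation}
If moreover $u\in V_j$ with $j\in\{0,1\}$, then
\begin{equation}\label{eq:growth}
\norm{F(u)}_{Z_j}\le K(R)^2\norm{u}_{V_j},\qquad\norm{G(u)}_{\ell^2(H^j_x)}\le K(R)\norm{u}_{V_j}.
\end{equation}
\end{lemma}

\begin{proof}
Let $U=1+|u|^\sigma+|v|^\sigma$. Since $\sigma/\rho=1/2-1/\rho=1/\rho'-1/2$, H\"older's inequality gives
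\begin{equation}\label{eq:holder}
\norm{Uz}_{L^2_x}\lesssim(1+R^\sigma)\norm{z}_V,\qquad\norm{Uz}_Z\lesssim(1+R^\sigma)\norm{z}_{L^2_x}.
\end{equation}
Pointwise, $|G(u)-G(v)|_{\ell^2}\lesssim U|u-v|$ and $|F(u)-F(v)|\lesssim U^2|u-v|$. This proves \eqref{eq:lip}, and $v=0$ gives \eqref{eq:growth} for $j=0$.

For $j=1$ we keep $v=0$ and set $w=Uu=u+|u|^\sigma u$ and $h=|\nabla\phi|_{\ell^2}+\sum_l|\nabla\Psi_l|\in L^\nu_x$. Since $|g(u)|\lesssim|w|$ and $|f_l(u)|\lesssim U|w|$, the chain and product rules yield
\[
|\nabla w|\lesssim U|\nabla u|,\qquad|\nabla G(u)|_{\ell^2}\lesssim D,\qquad|\nabla F(u)|\lesssim UD,\qquad\text{where }D=U|\nabla u|+h|w|.
\]
These rules hold on almost every line parallel to an axis, and they give weak derivatives because the right-hand sides turn out to be locally integrable. By \eqref{eq:holder} we have $\norm{w}_{H^1_x}\lesssim(1+R^\sigma)\norm{u}_{V_1}$. By \eqref{eq:holder} and \eqref{eq:mult}, the same bound holds for $\norm{D}_{L^2_x}$. The second inequality in \eqref{eq:holder}, applied to $UD$, finishes the proof.
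\end{proof}

\subsection{Strichartz estimates and absorption}
The first estimate below is \cite[Theorem 2.3.3]{Caz}, with the endpoint from \cite{KT}. The second goes back to \cite[Section 3]{BM} and is stated in this form in \cite[Proposition 2]{Hornung}.

\begin{theorem}[Strichartz estimates]\label{thm:Str}
For every admissible pair $(\tilde r,\tilde\rho)$ we have
\[
\norm[\Big]{S(\cdot)\xi+\int_0^\cdot S(\cdot-t')(A_1+A_2)(t')\,\d t'}_{L^{\tilde r}(0,1;L^{\tilde\rho}_x)}\lesssim\norm{\xi}_{L^2_x}+\norm{A_1}_{L^1(0,1;L^2_x)}+\norm{A_2}_{L^{r'}(0,1;L^{\rho'}_x)}
\]
and, for progressively measurable $B$,
\[
\E\,\norm[\Big]{\int_0^\cdot S(\cdot-t')B(t')\,\d\beta(t')}_{L^{\tilde r}(0,1;L^{\tilde\rho}_x)}^2\lesssim\E\,\norm{B}_{L^2(0,1;\ell^2(L^2_x))}^2.
\]
When the right-hand sides are finite, the functions on the left are continuous in $L^2_x$.
\end{theorem}

All later uses of dispersion go through the next lemma.

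\begin{lemma}[Absorption]\label{lem:abs}
There are constants $\gamma\ge1$ and $\eta\in(0,1)$ for which the following holds. Let $j\in\{0,1\}$, let $a\le b$ be finite stopping times, and put $I=[a,b)$. Let $\xi\in L^2_\Omega(H^j_x)$ be $\cF_a$-measurable. Let $A,B,w$ and $\kappa\ge1$ be progressively measurable processes on $I$ with $\norm{w}_{X_j(I)}<\infty$ and
\[
\norm{\kappa}_{L^s(I)}\le\eta,\qquad\norm{A}_{Z_j}\le\kappa^2\norm{w}_{V_j},\qquad\norm{B}_{\ell^2(H^j_x)}\le\kappa\norm{w}_{V_j}.
\]
Then the process
\begin{equation}\label{eq:duh}
z(t)=S(t-a)\xi+\int_a^tS(t-t')A(t')\,\d t'+\int_a^tS(t-t')B(t')\,\d\beta(t')
\end{equation}
has paths in $C([a,b];H^j_x)\cap L^{\tilde r}(I;W^{j,\tilde\rho}_x)$ for all admissible $(\tilde r,\tilde\rho)$, and
\begin{equation}\label{eq:abs}
\norm{z}_{Y_j(I)}\le\gamma\norm{\xi}_{L^2_\Omega(H^j_x)}+\tfrac12\norm{w}_{X_j(I)}.
\end{equation}
In particular, if $z=w$, then $\norm{z}_{Y_j(I)}\le2\gamma\norm{\xi}_{L^2_\Omega(H^j_x)}$.
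\end{lemma}

\begin{proof}
Since $\kappa\ge1>\eta$, the interval $I$ has length at most $1$. Extend $A$ and $B$ by zero. Passing to the Brownian motions $\beta_k(a+\cdot)-\beta_k(a)$ and the filtration $\cF_{a+\cdot}$, we may assume $a=0$.

If $\norm{\psi}_Z=1$, then $\int\min\{|\psi|^2,|\psi|^{\rho'}\}\,\d x\lesssim1$. So cutting $A(t)$ at the height $\norm{A(t)}_Z$ splits it as $A_1(t)+A_2(t)$ with $\norm{A_1(t)}_{L^2_x}+\norm{A_2(t)}_{L^{\rho'}_x}\lesssim\norm{A(t)}_Z$. We may therefore apply Theorem \ref{thm:Str} to $z$ and, if $j=1$, to each of its first derivatives. The pairs $(\infty,2)$ and $(r,\rho)$ give a constant $\gamma\ge1$ with
\[
\norm{z}_{Y_j(I)}\le\gamma\Bigl(\norm{\xi}_{L^2_\Omega(H^j_x)}+\norm{A}_{L^2_\Omega(L^{r'}(I;Z_j))}+\norm{B}_{L^2_\Omega(L^2(I;\ell^2(H^j_x)))}\Bigr).
\]
We have $1/r'=2/s+1/r$ and $1/2=1/s+1/r$. By H\"older's inequality in time, the last two norms are at most $\eta^2\norm{w}_{X_j(I)}$ and $\eta\norm{w}_{X_j(I)}$. The choice $\eta=1/(4\gamma)$ gives \eqref{eq:abs}. The path regularity follows from Theorem \ref{thm:Str} in the same way.
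\end{proof}

\subsection{Construction of the maximal solution}

\begin{proof}[Proof of Theorem \ref{thm:local}]
\emph{Step 1 (Two local solutions agree while both exist).}
Let $(u,\tau)$ and $(v,\tau')$ be local solutions. Let $\vartheta_R$ be the minimum of $\tau$, $\tau'$ and the first time at which $\norm{u}_V$ or $\norm{v}_V$ exceeds $R$. Put $\delta=(\eta/K(R))^s$ and $a_m=(m\delta)\wedge\vartheta_R$ for $m\ge0$.

Suppose that $u=v$ on $[0,a_m)$, which is trivial for $m=0$. On $[a_m,a_{m+1})$ the difference $u-v$ is then bounded in $V$ and has the form \eqref{eq:duh} with $\xi=0$. By \eqref{eq:lip}, Lemma \ref{lem:abs} applies with $j=0$, $\kappa=K(R)$ and $z=w=u-v$. Hence $u=v$ on $[0,a_{m+1})$. Letting $m\to\infty$ and then $R\to\infty$, we obtain $u=v$ on $[0,\tau\wedge\tau')$.

\emph{Step 2 (The truncated equation).}
Fix $n\in\N$, and let $\Pi v=nv/\max\{n,\norm{v}_V\}$ be the radial retraction onto the ball of radius $n$ in $V$. With $\mu=\max\{n,\norm{v}_V\}$, and $\tilde\mu$ defined likewise for $\tilde v$, we have
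\[
\Pi v-\Pi\tilde v=\frac n\mu\Bigl(v-\tilde v+(\tilde\mu-\mu)\frac{\tilde v}{\tilde\mu}\Bigr).
\]
Thus $\Pi$ is $2$-Lipschitz on $V$. Also $\norm{\Pi v}_{V_j}\le\norm{v}_{V_j}$, because $\Pi$ multiplies by a scalar in $(0,1]$. So $F\circ\Pi$ and $G\circ\Pi$ satisfy \eqref{eq:lip} and \eqref{eq:growth} for all arguments, with $K(R)$ replaced by the constant $\kappa=2K(n)$.

Let $I=[0,\delta)$ with $\delta=(\eta/\kappa)^s$. Denote by $X_j$ the reflexive Banach space of progressively measurable processes with finite $X_j(I)$-norm. For $w\in X_0$, let $\Gamma w$ be given by \eqref{eq:duh} with $a=0$, $\xi=u_0$, $A=F(\Pi w)$ and $B=G(\Pi w)$. (If $w\in X_1$, then $A$ and $B$ are measurable in the separable spaces $Z_1$ and $\ell^2(H^1_x)$ by Pettis's theorem.) Lemma \ref{lem:abs} gives, for $j\in\{0,1\}$,
\[
\norm{\Gamma w-\Gamma\tilde w}_{X_0}\le\tfrac12\norm{w-\tilde w}_{X_0},\qquad\norm{\Gamma w}_{Y_j(I)}\le\gamma\norm{u_0}_{L^2_\Omega(H^j_x)}+\tfrac12\norm{w}_{X_j}.
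\]
The Picard iterates $\Gamma^m0$ therefore converge in $X_0$ to a fixed point $u_n$, and they are bounded in $X_1$ by $2\gamma\norm{u_0}_{L^2_\Omega(H^1_x)}$. By reflexivity, $u_n\in X_1$. Hence $u_n=\Gamma u_n$ has finite $Y_1(I)$-norm and the path regularity stated in Lemma \ref{lem:abs} for $j=1$.

In particular, $u_n(\delta)\in L^2_\Omega(H^1_x)$. As $\delta$ does not depend on the initial value, we can repeat the construction on $[\delta,2\delta)$ and so on. This gives a solution $u_n$ on $[0,\infty)$ of \eqref{eq:mild} with coefficients $F\circ\Pi$ and $G\circ\Pi$, with the same regularity on every bounded interval.

\emph{Step 3 (Removing the truncation).}
Let $\tau_n=n\wedge\inf\{t\ge0:\norm{u_n(t)}_V\ge n\}$. Then $(u_n,\tau_n)$ is a local solution of \eqref{eq:gen}. By Step 1 and continuity, $u_n=u_m$ on $[0,\tau_n\wedge\tau_m]$.

Let $m>n$. If $\tau_m=0$, then $\tau_n=0$. If $\tau_m>0$, then $\tau_n<\tau_m$, for otherwise $m\le\norm{u_m(\tau_m)}_V=\norm{u_n(\tau_m)}_V\le n$. Moreover, $\tau_m>0$ as soon as $m>\norm{u_0}_V$. So the $\tau_n$ increase to a stopping time $\tau>0$, and $\tau_n<\tau$. Setting $u=u_n$ on $[0,\tau_n]$ defines a local solution $(u,\tau)$ with \eqref{eq:taun} and all the stated regularity.

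Finally, let $(v,\tau')$ be any local solution. By Step 1, $v=u$ on $[0,\tau\wedge\tau')$. On $\{\tau<\tau'\}$ the path of $v$ is bounded in $V$ on the compact interval $[0,\tau]$, whereas $\norm{u(\tau_n)}_V\to\infty$ by \eqref{eq:taun}. Hence this event is null.
\end{proof}

\section{A priori estimates}\label{sec:apriori}
From now on, $(u,\tau)$ and $\tau_n$ are those of Theorem \ref{thm:local}. Both blow-up criteria come from a single estimate near $\tau$.

\begin{proposition}[Blow-up criteria]\label{prop:blow}
We have
\begin{equation}\label{eq:crit1}
\P\Bigl[\tau<\infty,\ \int_0^\tau\norm{u(t)}_{L^\rho_x}^{\sigma s}\,\d t<\infty\Bigr]=0.
\end{equation}
If $\sigma<2/d$, then also
\begin{equation}\label{eq:crit2}
\P\Bigl[\tau<\infty,\ \sup_{t<\tau}\norm{u(t)}_{L^2_x}<\infty\Bigr]=0.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1 (The estimate near $\tau$).}
Put $\kappa(t)=K(\norm{u(t)}_{L^\rho_x})$ and
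\[
b_n=\tau\wedge\inf\bigl\{t\in[\tau_n,\tau):\norm{\kappa}_{L^s(\tau_n,t)}\ge\eta\bigr\},\qquad I_n=[\tau_n,b_n).
\]
Let $\Omega_n\in\cF_{\tau_n}$, $j\in\{0,1\}$ and $m>n$. On $[\tau_n,b_n\wedge\tau_m)$ the process $\mathbf 1_{\Omega_n}u$ has finite $X_j$-norm and is of the form \eqref{eq:duh} with $\xi=\mathbf 1_{\Omega_n}u(\tau_n)$. By \eqref{eq:growth}, Lemma \ref{lem:abs} applies with $z=w=\mathbf 1_{\Omega_n}u$. Letting $m\to\infty$, we obtain by monotone convergence
\begin{equation}\label{eq:near}
\norm{\mathbf 1_{\Omega_n}u}_{Y_j(I_n)}\le2\gamma\norm{\mathbf 1_{\Omega_n}u(\tau_n)}_{L^2_\Omega(H^j_x)}.
\end{equation}

\emph{Step 2 (The case $j=1$).}
With $\Omega_n=\Omega$, the right-hand side of \eqref{eq:near} is finite. So $u$ is almost surely bounded in $H^1_x$ on $I_n$. On $\{\tau<\infty\}$ it is unbounded on $[\tau_n,\tau)$ by \eqref{eq:taun}, and therefore $b_n<\tau$. Consequently,
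\begin{equation}\label{eq:conc}
\norm{\kappa}_{L^s(I_n)}=\eta\ \text{ for all }n\quad\text{and}\quad|I_n|\le\tau-\tau_n\to0\qquad\text{on }\{\tau<\infty\}.
\end{equation}
This is impossible if $\kappa\in L^s(0,\tau)$, which proves \eqref{eq:crit1}.

\emph{Step 3 (The case $j=0$).}
If $\sigma<2/d$, then $\theta=1/s-\sigma/r=1/2-d\sigma/4$ is positive. H\"older's inequality gives
\[
\norm{\kappa}_{L^s(I_n)}\le C_0\bigl(|I_n|^{1/s}+|I_n|^\theta\norm{u}_{L^r(I_n;V)}^\sigma\bigr).
\]
In view of \eqref{eq:conc}, it follows that $\norm{u}_{L^r(I_n;V)}\to\infty$ on $\{\tau<\infty\}$. On the other hand, for $M\in\N$ and $\Omega_n=\{\norm{u(\tau_n)}_{L^2_x}\le M\}$, Fatou's lemma and \eqref{eq:near} give
\[
\E\Bigl[\liminf_{n\to\infty}\mathbf 1_{\Omega_n}\norm{u}_{L^r(I_n;V)}^2\Bigr]\le4\gamma^2M^2.
\]
The lower limit is infinite on $\{\tau<\infty,\ \sup_{t<\tau}\norm{u(t)}_{L^2_x}\le M\}$, so this event is null. Taking the union over $M$ proves \eqref{eq:crit2}.
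\end{proof}

\section{Conservation laws}\label{sec:cons}
We return to \eqref{SNLS}, so that $F$, $G$ and $\sigma$ are given by \eqref{eq:ito} and \eqref{eq:sigma}. We assume that the $\phi_k$ are real. Then $\Psi=-\frac12\sum_k\phi_k^2$.

Let $J=J_\eps$ be convolution with a standard mollifier. On each of the spaces $H^j_x$, $V_j$ and $Z_j$, it is a contraction that converges strongly to the identity as $\eps\to0$. It commutes with $S(t)$ and maps $H^{-1}_x$ boundedly into $H^3_x$. By \eqref{eq:mild}, $v=Ju$ is therefore an It\^o process in $H^1_x$ on each interval $[0,\tau_n]$, with
\begin{equation}\label{eq:moll}
\d v=[i\Delta v+JF(u)]\,\d t+JG(u)\,\d\beta.
\end{equation}
It\^o's formula \cite[Theorem 4.32]{DPZ} applies to every $C^2$ functional on $H^1_x$ whose first two derivatives are uniformly continuous on bounded sets. When we let $\eps\to0$, the stochastic integrals will converge in probability, because their integrands converge almost surely in $L^2(0,\tau_n;\ell^2)$ by dominated convergence.

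\begin{proposition}[Mass]\label{prop:mass}
We have $\norm{u(t)}_{L^2_x}=\norm{u_0}_{L^2_x}$ for all $t<\tau$.
\end{proposition}

\begin{proof}
Apply It\^o's formula to $\norm{v}_{L^2_x}^2$ and use $\langle v,i\Delta v\rangle=0$. On $[0,\tau_n)$, the processes $u$, $F(u)$ and $G(u)$ are bounded in $V$, $Z$ and $\ell^2(L^2_x)$, respectively. So we may let $\eps\to0$, and we find
\[
\d\norm{u}_{L^2_x}^2=\bigl[2\langle u,F(u)\rangle+\norm{G(u)}_{\ell^2(L^2_x)}^2\bigr]\,\d t+2\sum_k\langle u,G_k(u)\rangle\,\d\beta_k.
\]
The drift equals $\int(2\Psi+\sum_k\phi_k^2)|u|^{q+1}\,\d x=0$. The martingale part vanishes because $\bar uG_k(u)$ is purely imaginary.
\end{proof}

For the energy we assume $q=1<p$, so that $\rho=p+1$. We write
\[
N(u)=|u|^{p-1}u,\qquad E(u)=\frac12\norm{\nabla u}_{L^2_x}^2-\frac\lambda\rho\norm{u}_{L^\rho_x}^\rho.
\]
Since $\rho>2$ and $H^1_x\hookrightarrow L^\rho_x$, the functional $E$ has the smoothness required for It\^o's formula. Its derivative is $E'(v)w=-\langle\Delta v+\lambda N(v),w\rangle$.

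\begin{proposition}[Energy]\label{prop:energy}
If $q=1<p$, then on each interval $[0,\tau_n]$ we have
\[
\d E(u)=\frac12\sum_k\norm{u\nabla\phi_k}_{L^2_x}^2\,\d t+\sum_kE'(u)G_k(u)\,\d\beta_k.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:moll} and It\^o's formula,
\begin{equation}\label{eq:dE}
\d E(v)=\Bigl(H_\eps+E'(v)J(\Psi u)+\frac12\sum_kE''(v)\bigl[JG_k(u),JG_k(u)\bigr]\Bigr)\,\d t+\sum_kE'(v)JG_k(u)\,\d\beta_k,
\end{equation}
where $H_\eps=E'(v)\bigl(i\Delta v+i\lambda JN(u)\bigr)$.

\emph{Step 1 (The Hamiltonian term vanishes in the limit).}
Fix a time $t<\tau_n$ with $u(t)\in V_1$; almost every $t$ has this property. Put $e_\eps=JN(u)-N(v)$. Using $\langle w,iw\rangle=0$ twice, we get
\[
H_\eps=-\lambda\langle\Delta v+\lambda N(v),ie_\eps\rangle=\lambda\langle J\nabla u,i\nabla e_\eps\rangle-\lambda^2\langle JN(u),ie_\eps\rangle.
\]
Lemma \ref{lem:non} applies to $N$ in place of $F$. It shows that $N(u)$ and $e_\eps$ are bounded in $Z_1$ by $C_n\norm{u}_{V_1}$, and that $e_\eps\to0$ in $Z$. Also $Z_1\hookrightarrow L^2_x$, because $Z\hookrightarrow H^{-1}_x$. It follows that $\nabla e_\eps\to0$ weakly in $Z$ and $e_\eps\to0$ weakly in $L^2_x$. The other two factors converge strongly: $J\nabla u\to\nabla u$ in $V$ and $JN(u)\to N(u)$ in $L^2_x$. Thus $H_\eps\to0$. The same bounds give $|H_\eps|\le C_n'\norm{u}_{V_1}^2$, which is integrable on $(0,\tau_n)$ as $r>2$. Hence $H_\eps\to0$ in $L^1(0,\tau_n)$.

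\emph{Step 2 (The noise terms).}
By \eqref{eq:mult}, the linear maps $u\mapsto\Psi u$ and $u\mapsto G(u)=(i\phi_ku)_k$ are bounded from $H^1_x$ to $H^1_x$ and to $\ell^2(H^1_x)$, respectively. The paths of $u$ are bounded in $H^1_x$ on $[0,\tau_n]$. So all other terms in \eqref{eq:dE} converge to the same expressions with $J$ replaced by the identity.

To identify the drift, note that $\alpha\mapsto e^{i\alpha\phi_k}u$ is a $C^2$ curve in $H^1_x$, along which
\[
E(e^{i\alpha\phi_k}u)=\frac12\norm{\nabla u+i\alpha u\nabla\phi_k}_{L^2_x}^2-\frac\lambda\rho\norm{u}_{L^\rho_x}^\rho.
\]
Differentiating twice at $\alpha=0$ gives
\[
E''(u)[G_k(u),G_k(u)]-E'(u)(\phi_k^2u)=\norm{u\nabla\phi_k}_{L^2_x}^2.
\]
It remains to sum over $k$, using that $\sum_k\phi_k^2u$ converges to $-2\Psi u$ in $H^1_x$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The local statement is Theorem \ref{thm:local}. In case \ref{case:b} we have $\sigma<2/d$ by \eqref{eq:sigma}, so Proposition \ref{prop:mass} and \eqref{eq:crit2} give $\tau=\infty$.

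In case \ref{case:a} we may assume $p>1$, since $p=q=1$ falls under \ref{case:b}. Let $\mathcal E(t)=\frac12\norm{u(t)}_{L^2_x}^2+E(u(t))$. As $\lambda\le0$, we have
\[
\mathcal E\ge\tfrac12\norm{u}_{H^1_x}^2\ge c\norm{u}_V^2
\]
for some $c>0$. By Propositions \ref{prop:mass} and \ref{prop:energy} and by \eqref{eq:mult}, the drift of $\mathcal E$ is at most $C\mathcal E$, with $C$ independent of $n$. So $e^{-Ct}\mathcal E(t)$, stopped at $\tau_n$, is a nonnegative local supermartingale. Its initial value is integrable by our reduction on $u_0$, and thus it is a supermartingale. For $0<T<n$, \eqref{eq:taun} now yields
\[
cn^2e^{-CT}\,\P[\tau\le T]\,\le\,\E\bigl[e^{-C\tau_n}\mathcal E(\tau_n)\bigr]\,\le\,\E[\mathcal E(0)].
\]
Letting $n\to\infty$ shows that $\P[\tau\le T]=0$ for every $T$.
\end{proof}

\end{document}
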